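\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vo}{\mathbf 0}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof of the CSS-like Constructions\\
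of Asymmetric Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ezerman, Jitman, Ling, and Pasechnik showed that two subfield linear codes
in $\F_q^n$, of sizes $K_1$ and $K_2$, yield a pure asymmetric quantum code
of dimension $K_1K_2/q^n$ when the second contains the trace Euclidean dual
of the first. We give a short, self-contained proof. The quantum code
consists of the states supported on the first code in the computational
basis and on the second code in the Fourier basis. It is pure because errors
translate supports. Its dimension is the trace of a $K_2\times K_2$
idempotent matrix whose diagonal entries all equal $K_1/q^n$.

The proof uses neither the size of a dual code nor the equality of a code
with its double dual. It needs no cosets, stabilizer groups, or orthogonal
arrays. The Euclidean, Hermitian, and trace Hermitian constructions follow
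by a substitution.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a quantum channel produces phase errors more often than shift errors,
it is wasteful to protect equally against both. An \textit{asymmetric
quantum code} (AQC) therefore carries two distances, $d_z$ for the phase
errors and $d_x$ for the shift errors.

The basic source of such codes is the CSS construction of Calderbank and
Shor~\cite{CS96} and Steane~\cite{Ste96a,Ste96b}. Its asymmetric form for
$\F_q$-linear codes appears in~\cite{SKR09} and~\cite{WFLX10}. Ezerman,
Ling, and Sol\'e~\cite{ELS11} treated additive codes under the trace
Hermitian inner product. Ezerman, Jitman, Ling, and Pasechnik then allowed
codes that are linear over any subfield. Their main
theorem~\cite[Th.~3.4]{EJLP13} underlies all of the constructions that they
call \textit{CSS-like}.

Their proof combines a functional characterization of AQCs, Delsarte's
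theorem on orthogonal arrays, and a MacWilliams identity. Much shorter
proofs result from adapting the original CSS arguments or the stabilizer
formalism~\cite{KKKS06}, and these are the proofs to improve upon. Each of
them first expresses the dimension through the size of a dual code and then
converts it by duality.

This note does the following.
\begin{enumerate}
\item It proves the main theorem of~\cite{EJLP13}, including purity, from a
single matrix entry. The dimension is read off directly as
$K_2\cdot(K_1/q^n)$, with no basis of the quantum code and no duality
theorem.
\item It derives from the same argument the version with relative distances,
the constructions under the other three inner products, and the coset
construction~\cite[Th.~3.3]{EJLP13}.
\end{enumerate}

The ingredients are classical. The description of a CSS code by its supports
in two bases, and the resulting view of errors, are due to Steane and to
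Calderbank and Shor; see also~\cite{Wat25}. The closest earlier argument
is~\cite[Sec.~III]{CS96}, which contains the binary case of
Lemma~\ref{lem:entry}. Finding a dimension as a trace is routine for
stabilizer codes~\cite{KKKS06}. The particular trace used here is the squared
Frobenius norm of a product of time-limiting and band-limiting projections,
familiar from the uncertainty principle of Donoho and Stark~\cite{DS89}. Our
contribution is to put this trace in place of the usual coset and duality
count.

Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:main} gives
the proof and its consequences, Section~\ref{sec:compare} compares it with
earlier proofs, and Section~\ref{sec:conclude} concludes. An appendix, on
which the main proof does not depend, treats unions of cosets.

\section{Preliminaries}\label{sec:prelims}

Let $\F_p\subseteq\F_r\subseteq\F_q$ be finite fields with $p$ prime. The
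case $r=q$ is allowed. The trace $\Tr_{q/r}:\F_q\to\F_r$ is $\F_r$-linear
and onto, and
$\Tr_{q/p}=\Tr_{r/p}\circ\Tr_{q/r}$~\cite[Ths.~2.23 and~2.26]{LN97}. Put
$\eta=e^{2\pi\sqrt{-1}/p}$ and $\chi(t)=\eta^{\Tr_{r/p}(t)}$ for
$t\in\F_r$. Since $\Tr_{r/p}$ takes all values in $\F_p$ equally often,
$\sum_{t\in\F_r}\chi(t)=0$.

\subsection{Coding Theory}

An $(n,K,d)_q$-code is a nonempty set $C\subseteq\F_q^n$ with $K$ elements
and minimum Hamming distance $d=d(C)$. It is \textit{$\F_r$-linear} if it is
an $\F_r$-subspace. We write $\wt(\vu)$ for the Hamming weight of a vector
and $\wt(A)$ for the least weight in a set $A$. A minimum over the empty set
is read as $n+1$.

The \textit{trace Euclidean inner product} and the \textit{dual} of a code
$C$ are
\begin{align*}
\ip{\vu}{\vv}&=\Tr_{q/r}(u_1v_1+\dots+u_nv_n),\\
C^\perp&=\{\vu\in\F_q^n:\ip{\vu}{\vv}=0\text{ for all }\vv\in C\}.
\end{align*}
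If $\vu\neq\vo$, then $\sum_iu_iv_i$ takes every value in $\F_q$ as $\vv$
varies. Hence $(\F_q^n)^\perp=\{\vo\}$.

\subsection{Asymmetric Quantum Codes}

Let $V_n=(\C^q)^{\otimes n}$, with orthonormal basis
$\{\ket{\vx}:\vx\in\F_q^n\}$. An \textit{error} is an operator
$E=\eta^cX(\va)Z(\vb)$, where $c\in\F_p$, $\va,\vb\in\F_q^n$, and
\begin{equation}\label{eq:XZ}
X(\va)\ket{\vx}=\ket{\vx+\va},\quad
Z(\vb)\ket{\vx}=\chi(\ip{\vx}{\vb})\ket{\vx}.
\end{equation}
As $\chi(\ip{\vx}{\vb})=\eta^{\Tr_{q/p}(\sum_i x_ib_i)}$, these are the
usual error operators, whatever the choice of $r$. We use the definition of
an AQC adopted in~\cite{EJLP13}.

\begin{definition}\label{def:AQC}
Fix positive integers $d_x$ and $d_z$. Call an error \textit{small} if
$\wt(\va)<d_x$ and $\wt(\vb)<d_z$. A subspace $Q\subseteq V_n$ of dimension
$K\geq1$ is an $((n,K,d_z/d_x))_q$ \textit{AQC} if
$\bra{\varphi}E\ket{\psi}=0$ for all orthogonal
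$\ket{\varphi},\ket{\psi}\in Q$ and all small $E$. It is \textit{pure} if
$EQ\perp Q$ for all small $E$ with $(\va,\vb)\neq(\vo,\vo)$.
\end{definition}

An error with $\va=\vb=\vo$ is a scalar, so the purity condition implies the
first condition. In~\cite{EJLP13} a code with $K=1$ is pure by convention.
Our proof verifies the condition in that case too.

\section{CSS-like Constructions from Two Bases}\label{sec:main}

For $\vy\in\F_q^n$ and a code $C$, let
\[
\ket{\widehat{\vy}}=q^{-n/2}\sum_{\vx\in\F_q^n}\chi(\ip{\vx}{\vy})\ket{\vx},
\qquad
P_C=\sum_{\vx\in C}\ket{\vx}\bra{\vx}.
\]

\begin{lemma}\label{lem:entry}
If $C$ is $\F_r$-linear, then
\[
\bra{\widehat{\vz}}P_C\ket{\widehat{\vy}}=
\begin{cases}
|C|/q^n&\text{if }\vy-\vz\in C^\perp,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{IEEEproof}
The left side is $q^{-n}\sum_{\vx\in C}\chi(\ip{\vx}{\vy-\vz})$. In the
first case every summand is $1$. In the second,
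$\vx\mapsto\ip{\vx}{\vy-\vz}$ is a nonzero $\F_r$-linear form on $C$. It
takes all values in $\F_r$ equally often, so the sum is $0$.
\end{IEEEproof}

Taking $C=\F_q^n$ shows that the vectors $\ket{\widehat{\vy}}$ form an
orthonormal basis of $V_n$, the \textit{Fourier basis}. By (\ref{eq:XZ}),
\begin{equation}\label{eq:ZX}
Z(\vb)\ket{\widehat{\vy}}=\ket{\widehat{\vy+\vb}},\quad
X(\va)\ket{\widehat{\vy}}=\chi(-\ip{\va}{\vy})\ket{\widehat{\vy}}.
\end{equation}
We can now prove the main theorem of~\cite{EJLP13}.

\begin{theorem}\label{thm:main}
Let $C_1$ and $C_2$ be $\F_r$-linear codes with parameters $(n,K_1,d_1)_q$
and $(n,K_2,d_2)_q$, and suppose that $C_1^\perp\subseteq C_2$. Put
\[
W_1=\Span\{\ket{\vx}:\vx\in C_1\},\quad
W_2=\Span\{\ket{\widehat{\vy}}:\vy\in C_2\}.
\]
Then $Q=W_1\cap W_2$ is a pure $((n,K_1K_2/q^n,d_2/d_1))_q$ AQC.
\end{theorem}
\begin{IEEEproof}
\textit{Dimension.} Let $P=P_{C_1}$, the projection onto $W_1$. For
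$\vy\in C_2$, Lemma~\ref{lem:entry} shows that $P\ket{\widehat{\vy}}$
involves only those $\ket{\widehat{\vz}}$ with
$\vz\in\vy+C_1^\perp\subseteq C_2$. So $P$ restricts to an idempotent map
of $W_2$ into itself, whose image is its fixed space $W_1\cap W_2$. The rank
of an idempotent is its trace. Hence
\[
\dim Q=\sum_{\vy\in C_2}\bra{\widehat{\vy}}P\ket{\widehat{\vy}}
=K_2\cdot\frac{K_1}{q^n}.
\]

\textit{Purity.} By (\ref{eq:XZ}) and (\ref{eq:ZX}), an error $E$ sends
$\ket{\vx}$ to a multiple of $\ket{\vx+\va}$ and $\ket{\widehat{\vy}}$ to a
multiple of $\ket{\widehat{\vy+\vb}}$. If $0<\wt(\va)<d_1$, then $C_1+\va$
is disjoint from $C_1$, so $EW_1\perp W_1$. Likewise, if
$0<\wt(\vb)<d_2$, then $EW_2\perp W_2$. In either case $EQ\perp Q$.
\end{IEEEproof}

The proof of the main theorem is complete. The rest of this section
illustrates it and draws its consequences.

\begin{example}
The tables of~\cite{EJLP13} contain an $\F_2$-linear nested pair in which
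$C_1$ is a $(7,2^{12},2)_4$-code and $C_2$ is a $(7,2^5,5)_4$-code. On $W_2$
the map $P$ is a $32\times32$ idempotent matrix with diagonal entries
$2^{12}/4^7=1/4$. Its rank is $8$, and $Q$ is a pure $((7,8,5/2))_4$ AQC.
\end{example}

If purity is not required, the same $Q$ attains the relative distances. For
$r=q$ this is the standard CSS construction~\cite[Th.~3.5]{EJLP13}.

\begin{proposition}\label{prop:relative}
The space $Q$ in Theorem~\ref{thm:main} is an AQC with
$d_x=\wt(C_1\setminus C_2^\perp)$ and $d_z=\wt(C_2\setminus C_1^\perp)$.
\end{proposition}
\begin{IEEEproof}
Let $E$ be small. If $\va\notin C_1$ or $\vb\notin C_2$, then $EQ\perp Q$ as
before. Otherwise the weight bounds force $\va\in C_2^\perp$ and
$\vb\in C_1^\perp$. Then $X(\va)$ is the identity on $W_2$ and $Z(\vb)$ is
the identity on $W_1$, so $E$ is a scalar on $Q$.
\end{IEEEproof}

Each of the other three inner products in~\cite{EJLP13} has the form
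$\ip{\vu}{\vv}_*=\ip{\vu}{\sigma(\vv)}$. When $q$ is a square, write
$\overline{a}=a^{\sqrt q}$ and apply the bar to vectors coordinatewise. The
three cases are as follows.
\begin{enumerate}
\item \textit{Euclidean:} $r=q$ and $\sigma(\vv)=\vv$.
\item \textit{Hermitian:} $r=q$ is a square and
$\sigma(\vv)=\overline{\vv}$.
\item \textit{Trace Hermitian:} $q=r^2$ and
$\sigma(\vv)=\alpha\overline{\vv}$. Here $\alpha=1$ for even $q$, while
$\overline{\alpha}=-\alpha\neq0$ for odd $q$.
\end{enumerate}
Let $C^{\perp_*}$ be the set of all $\vu$ with $\ip{\vu}{\vv}_*=0$ for every
$\vv\in C$.

\begin{theorem}\label{thm:others}
For each of these inner products, the $\F_r$-linear pairs with
$C_1^{\perp_*}\subseteq C_2$ realize exactly the same sizes, minimum
distances, and relative distances as those with $C_1^\perp\subseteq C_2$.
In particular, AQCs with the parameters in Theorem~\ref{thm:main} and
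Proposition~\ref{prop:relative} exist when $\perp$ is replaced by $\perp_*$,
and the former are pure.
\end{theorem}
\begin{IEEEproof}
The map $\sigma$ is an additive bijection that preserves weights and
permutes the $\F_r$-linear codes. By definition,
$C_1^{\perp_*}=\sigma(C_1)^\perp$. Thus
$(C_1,C_2)\mapsto(\sigma(C_1),C_2)$ is a bijection between the two kinds of
pairs. It preserves sizes, minimum distances, and $d_z$.

Exchanging the arguments of $\ip{\vu}{\vv}_*$ changes its value at most by a
sign or a conjugation. So $\vu\in C_2^{\perp_*}$ if and only if
$\sigma(\vu)\in C_2^\perp$. Hence $\sigma$ maps
$C_1\setminus C_2^{\perp_*}$ onto $\sigma(C_1)\setminus C_2^\perp$, and
$d_x$ is preserved as well.
\end{IEEEproof}

The trace Hermitian case gives~\cite[Th.~4.5]{ELS11} and the
equivalence~\cite[Th.~3.6]{EJLP13}.

\section{Comparison with Earlier Proofs}\label{sec:compare}

The earlier proofs rely on one or both of the duality theorems
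\begin{align}
|C|\,|C^\perp|&=q^n,\label{eq:size}\\
(C^\perp)^\perp&=C\label{eq:closure}
\end{align}
for $\F_r$-linear codes. Table~\ref{table:compare} records what each proof
needs once it is adapted to Theorem~\ref{thm:main}.

\begin{table*}
\caption{Ingredients of Proofs of Theorem~\ref{thm:main}}
\label{table:compare}
\centering
\begin{tabular}{|l|c|c|c|l|}
\hline
\textbf{Proof}&\textbf{Size of dual}&\textbf{Double dual}&\textbf{Cosets}
&\textbf{Other tools}\\
\hline
Functional~\cite{EJLP13}&yes&yes&yes
&characterization of AQCs, orthogonal arrays, exchange of $d_x$ and $d_z$\\
Stabilizer~\cite{KKKS06}&yes&yes&no
&character sum, commutation relations, group average, trace\\
Coset states~\cite{Ste96b,Kni96}&yes&yes&yes&character sum\\
Phase states~\cite{CS96}&yes&no&yes&character sum\\
This note&no&no&no&character sum, trace\\
\hline
\end{tabular}
\end{table*}

The stabilizer proof averages over the group of all $X(\va)Z(\vb)$ with
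$\va\in C_2^\perp$ and $\vb\in C_1^\perp$. It finds the dimension
$q^n/(|C_1^\perp||C_2^\perp|)$, converts it by (\ref{eq:size}), and
identifies the centralizer by (\ref{eq:closure}).

The coset state proof sums the basis vectors over each coset of $C_2^\perp$
in $C_1$. It needs (\ref{eq:size}) to count the cosets and
(\ref{eq:closure}) to decide which phase errors are detected.

The phase states of Calderbank and Shor are, up to normalization, our
vectors $P\ket{\widehat{\vy}}$ with $\vy\in C_2$. One determines which of
them coincide and which are orthogonal, indexes a basis by $C_2/C_1^\perp$,
and applies (\ref{eq:size}).

The last two proofs are already short, and the gain over them lies in steps
and prerequisites more than in length. In the proof of
Theorem~\ref{thm:main}, one sum of equal diagonal entries replaces the
quotient, the basis, and the duality count. The hypothesis
$C_1^\perp\subseteq C_2$ is used once, in the form in which it is given, and
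purity does not use it at all.

\begin{remark}\label{rem:duality}
The duality theorems now come out as a special case. Take $C_1=C$ and
$C_2=C^\perp$ in Theorem~\ref{thm:main}. For every $\vy\in C^\perp$ we have
$P\ket{\widehat{\vy}}=q^{-n/2}\sum_{\vx\in C}\ket{\vx}$. So $Q=PW_2$ has
dimension $1$, which is (\ref{eq:size}). Comparing sizes in
$C\subseteq(C^\perp)^\perp$ then gives (\ref{eq:closure}).
\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclude}

A CSS-like code is the intersection of two coordinate subspaces, one for the
computational basis and one for the Fourier basis. Its distances are
inherited from the two supports. The nesting condition serves only to make
its dimension a trace.

The closing paragraph of~\cite{EJLP13} asks about the relation to stabilizer
AQCs. The description above confirms the expected answer. By
(\ref{eq:closure}), $W_1$ is the common fixed space of the $Z(\vb)$ with
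$\vb\in C_1^\perp$, and $W_2$ is that of the $X(\va)$ with
$\va\in C_2^\perp$. So $Q$ is the stabilizer code defined by these
operators.

The purity argument applies to any two classical codes, linear or not,
provided that the intersection is nonzero. The appendix finds its dimension
for suitable unions of cosets. We do not know whether other pairs of
supports can give better parameters.

\section*{Appendix: Unions of Cosets}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The proof of Theorem~\ref{thm:main} extends to nonlinear supports. Binary
codes of this kind were obtained by Grassl and R\"otteler as unions of
stabilizer codes; see~\cite{GR08} and the references there. Write $S-S$ for
the set of differences of elements of $S$.

\begin{theorem}\label{thm:union}
Let $D$ be an $\F_r$-linear code. Let $S$ and $T$ be codes with $S+D=S$ and
$T+D^\perp=T$, and put
\[
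Q=\Span\{\ket{\vx}:\vx\in S\}\cap\Span\{\ket{\widehat{\vy}}:\vy\in T\}.
\]
Then $Q$ is a pure $((n,|S||T|/q^n,d(T)/d(S)))_q$ AQC. It is also an AQC
with
\[
d_x=\wt\bigl((S-S)\setminus T^\perp\bigr),\quad
d_z=\wt\bigl((T-T)\setminus S^\perp\bigr).
\]
\end{theorem}
\begin{IEEEproof}
The sum of $\chi(\ip{\vx}{\vy-\vz})$ over $\vx$ in a coset of $D$ is a
multiple of the sum over $D$. By Lemma~\ref{lem:entry}, therefore,
$\bra{\widehat{\vz}}P_S\ket{\widehat{\vy}}=0$ unless $\vy-\vz\in D^\perp$.
So $P_S$ restricts to an idempotent on the second span, with image $Q$. Its
$|T|$ diagonal entries all equal $|S|/q^n$, which gives the dimension.

If $\va\notin S-S$ or $\vb\notin T-T$, then $E$ moves one of the two
supports off itself, and $EQ\perp Q$. This proves purity. Any other error
that is small for the displayed $d_x$ and $d_z$ has $\va\in T^\perp$ and
$\vb\in S^\perp$. By (\ref{eq:XZ}) and (\ref{eq:ZX}) it is a scalar on $Q$.
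\end{IEEEproof}

This contains the coset construction~\cite[Th.~3.3]{EJLP13}.

\begin{corollary}
Let $d_x$ and $d_z$ be positive integers, and let $C$ be an $\F_r$-linear
code with $d(C^\perp)\geq d_z$. Suppose that $\vv_1,\dots,\vv_K\in\F_q^n$
satisfy $\wt(\vv_i-\vv_j+\vc)\geq d_x$ for all $i\neq j$ and $\vc\in C$.
Then an $((n,K,d_z/d_x))_q$ AQC exists.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:union} with $D=C$, $S=\bigcup_i(\vv_i+C)$, and
$T=C^\perp$. The $K$ cosets are distinct because $d_x\geq1$. By
Remark~\ref{rem:duality}, the dimension is $K|C||C^\perp|/q^n=K$. Since
$C\subseteq T^\perp$, each element of $(S-S)\setminus T^\perp$ has the form
$\vv_i-\vv_j+\vc$ with $i\neq j$, and so has weight at least $d_x$. Each
element of $(T-T)\setminus S^\perp$ is a nonzero word of $C^\perp$, and so
has weight at least $d_z$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CS96}
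A.~R. Calderbank and P.~W. Shor, ``Good quantum error-correcting codes
exist,'' \emph{Phys. Rev. A}, vol.~54, pp.~1098--1105, 1996.

\bibitem{DS89}
D.~L. Donoho and P.~B. Stark, ``Uncertainty principles and signal
recovery,'' \emph{SIAM J. Appl. Math.}, vol.~49, pp.~906--931, 1989.

\bibitem{EJLP13}
M.~F. Ezerman, S.~Jitman, S.~Ling, and D.~V. Pasechnik, ``CSS-like
constructions of asymmetric quantum codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, pp.~6732--6754, 2013. arXiv:1207.6512.

\bibitem{ELS11}
M.~F. Ezerman, S.~Ling, and P.~Sol\'e, ``Additive asymmetric quantum
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~5536--5550, 2011.
arXiv:1002.4088.

\bibitem{GR08}
M.~Grassl and M.~R\"otteler, ``Quantum Goethals-Preparata codes,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008. arXiv:0801.2150.

\bibitem{KKKS06}
A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.~K. Sarvepalli, ``Nonbinary
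stabilizer codes over finite fields,'' \emph{IEEE Trans. Inf. Theory},
vol.~52, pp.~4892--4914, 2006.

\bibitem{Kni96}
E.~Knill, ``Group representations, error bases and quantum codes,'' 1996.
arXiv:quant-ph/9608049.

\bibitem{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd~ed. Cambridge, U.K.:
Cambridge Univ. Press, 1997.

\bibitem{SKR09}
P.~K. Sarvepalli, A.~Klappenecker, and M.~R\"otteler, ``Asymmetric quantum
codes: constructions, bounds and performance,'' \emph{Proc. R. Soc. A},
vol.~465, pp.~1645--1672, 2009.

\bibitem{Ste96a}
A.~M. Steane, ``Error correcting codes in quantum theory,'' \emph{Phys.
Rev. Lett.}, vol.~77, pp.~793--797, 1996.

\bibitem{Ste96b}
A.~M. Steane, ``Multiple particle interference and quantum error
correction,'' \emph{Proc. R. Soc. Lond. A}, vol.~452, pp.~2551--2577, 1996.

\bibitem{WFLX10}
L.~Wang, K.~Feng, S.~Ling, and C.~Xing, ``Asymmetric quantum codes:
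characterization and constructions,'' \emph{IEEE Trans. Inf. Theory},
vol.~56, pp.~2938--2945, 2010.

\bibitem{Wat25}
J.~Watrous, ``Understanding quantum information and computation,'' 2025.
arXiv:2507.11536.

\end{thebibliography}

\end{document}
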